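# The tragedy of the commons as an attractor: stability and instability of reversed Mean-Field Game travelling waves

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the Mean-Field Game of Kobeissi, Mazari-Fouquer and Ruiz-Balet, in which selfish fishermen harvest a population governed by a bistable reaction-diffusion equation. These authors built travelling waves along which harvesting turns an invasion into an extinction, and left their stability open. We prove a principle of linearised stability for these waves whenever the discount factor exceeds an explicit threshold, which depends only on the reaction term. It applies to every Nash equilibrium, with no uniqueness assumption. In this range we show that non-monotone waves, slow waves, and waves whose mass decreases with their speed are nonlinearly unstable. We also give explicit conditions for exponential stability and show that, for a suitable cost, they are met for every bistable nonlinearity. Consequently there are open sets of initial data from which every equilibrium drives an otherwise invading population to extinction.

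**AMS classification (MSC2020):** 35B35, 35C07, 35K57, 35Q89, 49N80.

## 1. Introduction

### 1.1 Scope of the paper

Bistable fronts matter in ecology because they attract other solutions, as Fife and McLeod proved [5]. In [6], Kobeissi, Mazari-Fouquer and Ruiz-Balet coupled the bistable equation with a Mean-Field Game (MFG) of fishermen and found *reversed* travelling waves: each fisherman acts optimally, and a population that would invade if left alone retreats instead. The first open problem of [6] asks whether these waves are stable. In modelling terms:

> *Is extinction by competition confined to specially prepared initial data, or is it forced on every equilibrium that starts nearby?*

We show that both answers occur, and we give criteria that tell them apart.

There are three obstacles. The system is forward-backward and has no comparison principle. Equilibria are not known to be unique, so constructing one that converges would not suffice. Finally, the fishermen do not diffuse and their density jumps at the edges of the fleet, so a direct linearisation loses a derivative.

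### 1.2 Mathematical set-up

**Standing assumptions.** The function $f\in C^2([0,1])$ vanishes exactly at $0,\eta,1$, with $f'(0),f'(1)<0<f'(\eta)$. We set $F(u)=\int_0^uf$ and $g(u)=f(u)/u$, and assume $F(1)>0$. The *cubic* is $f(u)=u(u-\eta)(1-u)$ with $\eta<1/2$.

The Lagrangian $L\in C^1(\mathbb R)$ is strictly convex, with $L(0)=L'(0)=0$. On $(0,\infty)$ it is $C^3$ with $L''>0$, and $|L'(\alpha)|/\log|\alpha|\to\infty$ as $|\alpha|\to\infty$. All powers $|\alpha|^q$, $q>1$, are allowed. The discount factor is $\lambda>0$.

**The game.** A *datum* consists of a measurable $\theta_0:\mathbb R\to[0,1]$ and a finite positive measure $m_0$ with compact support. Given the distribution $m_t$ of the fishermen, the fish density solves
$$\theta_t-\theta_{xx}=f(\theta)-m_t\theta,\qquad \theta(0)=\theta_0.\tag{1.1}$$
A path $\gamma$ is *optimal* if it maximises
$$J(\gamma)=\int_0^\infty e^{-\lambda t}\big(\theta(t,\gamma(t))-L(\dot\gamma(t))\big)dt$$
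among absolutely continuous paths with the same starting point. Optimal paths turn out to be Lipschitz, so this is the control problem of [6]. We use the Lagrangian form of the MFG system.

**Definition 1.1.** An *equilibrium* is a measure $\mathbb P$ on paths with a common Lipschitz bound, whose time marginals $m_t$ start from $m_0$, and such that $\mathbb P$-almost every path is optimal for the solution of (1.1).

**Proposition 1.2.** *Every datum admits an equilibrium.*

If $m\equiv0$ and $\limsup_{-\infty}\theta_0<\eta<\liminf_{+\infty}\theta_0$, then $\theta(t)\to1$ locally uniformly [5].

### 1.3 Reversed travelling waves and stability: first discussion

A *profile* is a triple $(c,\Theta,M)$ with $c\ge0$, $\Theta\in W^{2,\infty}(\mathbb R)$, $0<\Theta<1$ and
$$\Theta''+c\Theta'+f(\Theta)=M\Theta,\qquad\Theta(-\infty)=0,\quad\Theta(+\infty)=1.\tag{1.2}$$
We require that $M$ vanishes outside an interval $I=[0,\ell]$, that $\min_IM>0$, and that $\Theta'$ equals a constant $p>0$ on $I$. Thus $\Theta M=f(\Theta)+cp$ on $I$. We write $\theta_-=\Theta(0)$ and $\theta_+=\Theta(\ell)$.

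The profile is *monotone* if $\Theta'>0$. This inequality always holds on $[\ell,\infty)$, where $\frac12\Theta'^2+F(\Theta)\ge F(1)$.

**Definition 1.3.** A profile is a (reversed MFG travelling) *wave* if $c>0$, $p=\lambda L'(c)$, and the paths $a+ct$, $a\in I$, are optimal for $\Theta(x-ct)$. The wave is *strict* if, in the frame $s=x-ct$, every optimal path starting sufficiently near $I$ stays between its starting point and the nearest point of $I$.

Strictness says that a single fisherman near the fleet never wishes to move away from it. Lemma 8.1 gives an explicit sufficient condition. The waves of [6] are waves in the above sense, except for the periodic ones and the limiting cases $M(0)=0$.

Outside $I$, a profile follows the unstable manifold of $(0,0)$ and the stable manifold of $(1,0)$. Both cross the line $\{\Theta'=p\}$ transversally, because $M>0$ at the edges. Profiles therefore persist, with $C^1$ dependence, when $(c,p)$ varies. In particular, each wave lies on a local branch $(c',\Theta_{c'},M_{c'})$ of profiles with slope $\lambda L'(c')$. We denote the mass along this branch by
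$$\mu(c')=\int M_{c'}.$$

Let $W_\infty$ be the $\infty$-Wasserstein distance and $|m|=m(\mathbb R)$. We use the distance
$$\operatorname{dist}\big((\theta,m),(\tilde\theta,\tilde m)\big)=\|\theta-\tilde\theta\|_\infty+\big||m|-|\tilde m|\big|+W_\infty\Big(\frac m{|m|},\frac{\tilde m}{|\tilde m|}\Big).$$
Small perturbations may thus change the mass, contain atoms, and fail to decay at infinity.

**Definition 1.4.** A wave is *stable* if there is $\nu>0$ with the following property. For each $\varepsilon>0$, every equilibrium whose datum is close enough to $(\Theta,M)$ satisfies
$$\operatorname{dist}\big((\theta(t),m_t),(\Theta_{c'},M_{c'})(\cdot-c't-h)\big)\le\varepsilon e^{-\nu t}\qquad(t\ge0)$$
for some $c',h$ with $|c'-c|+|h|\le\varepsilon$.

It is *unstable* if there are $\varepsilon_0>0$ and data of mass $\mu(c)$, arbitrarily close to $(\Theta,M)$, from which every equilibrium reaches distance $\varepsilon_0$ from the set of translates of $(\Theta,M)$.

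## 2. Main results

### 2.1 A principle of linearised stability

Set $\kappa=L''(c)$ and $\mathcal L=\partial_s^2+c\partial_s+f'(\Theta)-M$. Perturbing the fish density by $e^{zt}u$ and displacing the fishermen by $e^{zt}\xi$ leads to
$$zu=\mathcal Lu+\Theta(M\xi)'\ \text{ in }\mathcal D'(\mathbb R),\qquad u'=\kappa z(\lambda-z)\xi\ \text{ in }I.\tag{2.1}$$
We call $z$ an *eigenvalue* if (2.1) has a non-zero solution in $W^{1,\infty}(\mathbb R)\times L^\infty(I)$. Translations give the solution $(\Theta',-1)$ at $z=0$. Only the strip $\Sigma=\{0\le\operatorname{Re}z\le\lambda\}$ matters.

A wave is *spectrally stable* if $0$ is its only eigenvalue in $\Sigma$ and $\mu'(c)\neq0$. It is *spectrally unstable* if it has an eigenvalue in $\Sigma$ with positive real part.

Define $e(a,b)=b-a-a\log(b/a)$ and
$$\lambda_*=\sup_{a\ne b\in(0,1]}\Big\{g(a)+\frac{(g(b)-g(a))(b-a)}{e(a,b)}\Big\}.\tag{2.2}$$
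Jensen's inequality in $e(a,b)=\int_a^b\frac{w-a}w\,dw$ gives $e(a,b)\ge\frac{3(b-a)^2}{2(a+2b)}$. Hence $\lambda_*\le\max g+2\max g'$. For the cubic it gives $\lambda_*\le\frac5{11}(1+\eta)^2-\eta<0.53$. The threshold does not depend on $L$, on the wave, or on the mass of the fleet.

**Theorem 2.1.** *Let $\lambda>\lambda_*$.*

1. *Every strict, spectrally stable wave is stable.*
2. *Every spectrally unstable wave is unstable.*

### 2.2 Unstable waves

**Theorem 2.2.** *Let $\lambda>\lambda_*$. The following waves are unstable:*

1. *every non-monotone wave;*
2. *every wave with $\mu'(c)<0$;*
3. *every wave of sufficiently small speed, provided $L'(c)/L''(c)\to0$ as $c\to0^+$;*
4. *every wave, if $f$ is the cubic with $\eta\le1/5$ and $L$ is a multiple of $|\alpha|^q$ with $q\ge2$.*

The condition in item 3 holds for all powers. The general existence theorem of [6] produces waves of small speed, and item 3 shows that the slowest of them are not robust.

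### 2.3 Stable waves & the tragedy of the commons

**Theorem 2.3.** *Let $\lambda>\lambda_*$. A strict monotone wave is stable in each of the following cases:*

**(a)** *$\Theta f(\Theta)\le p^2$ on $I$, and $\log(\theta_+/\theta_-)+c\ell\le1$;*

**(b)** *$L''(c)<\kappa_0$, where $\kappa_0>0$ depends only on $f$, the profile and $\lambda$.*

**Theorem 2.4.** *A stable wave exists in each of the following cases:*

1. *$f$ is any bistable nonlinearity, $\lambda>\lambda_*$, and $L$ is a suitable multiple of a suitable power;*
2. *$f$ is the cubic with $\eta$ close to $1/2$, $L$ is arbitrary, and $\lambda$ is large;*
3. *$f$ is the cubic with $\eta$ close to $1/2$, $\lambda>0$ is arbitrary, and $L=\kappa\alpha^2/2$ with $\kappa$ large.*

*In each case there is a non-empty open set of data for which $\theta(t)\to0$ locally uniformly in every equilibrium, while $\theta(t)\to1$ without fishermen. These stable waves are not globally attracting: each coexists with a slower wave of the same mass.*

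### 2.4 Bibliographical references

The model and its waves are due to [6]. Travelling waves in a different MFG are constructed in [12].

Long-time results for harvesting games concern stationary states on bounded domains, mainly with logistic growth. The paper [7] assumes weak interaction. Lamonaca, Mazari-Fouquer and Nadin [8] treat diffusing fishermen under a condition implying Lasry–Lions monotonicity. Aihara and Makida [1], following Cirant and De Bernardi [4], obtain exponential estimates for diffusing fishermen under a coercivity condition, for solutions that remain near the stationary state. We know of no earlier stability or instability theorem for reversed waves.

We borrow several ideas.

- Combining the Lasry–Lions argument [9] with the relative entropy of the fish density appears in [1, 8]. Here that entropy can grow, and we use it only to bound the rate of growth.
- Existence through measures on paths follows [3], and the exclusion of atoms adapts an argument of [6].
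- The sign of $\mu'$ is an analogue of the Vakhitov–Kolokolov condition [14], which we link to an Evans function as in [11].
- The curve $\Theta'^2=\Theta f(\Theta)$ arises in the optimal control problem of Bressan, Chiri and Salehi [2].
- Lemma 6.1 is a three-interval inequality in the spirit of [13].

## 3. Equilibria (proof of Proposition 1.2)

Let $K(x)=\frac12e^{-|x|}$, so that $K-K''=\delta_0$.

**Lemma 3.1.** *Let $\mathbb P$ be a measure of mass at most $\bar\mu$ on $V$-Lipschitz paths, with $V\ge2$. Then (1.1) has a unique mild solution with values in $[0,1]$, and*
$$\|\theta(t)e^{K*m_t}\|_{C^{3/2}}\le C_V(1+t^{-3/4}),\qquad\|\theta_x(t)\|_\infty\le C(t^{-1/2}+\log V),\tag{3.1}$$
*where $C=C(f,\bar\mu)$. If $\theta_0$ is Lipschitz, $t^{-1/2}$ can be replaced by its Lipschitz constant. Locally uniformly in $\{t>0\}$, $\theta$ depends continuously on $\theta_0\in L^\infty$ and on $\mathbb P$ for the weak topology.*

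*Proof.* The function $\phi=-K*m_t$ is bounded, and so are $\phi_x$ and $\phi_t$. Since $\phi_{xx}=\phi+m_t$, the function $\vartheta=\theta e^{-\phi}$ solves
$$\vartheta_t=\vartheta_{xx}+2\phi_x\vartheta_x+\big(g(\theta)+\phi+\phi_x^2-\phi_t\big)\vartheta .$$
The coefficients are bounded, uniformly under mollification of $m_t$. This gives existence, the first bound in (3.1), and compactness. The heat kernel satisfies $G(\tau,\cdot)\le C\tau^{-1/2}$, so Gronwall's lemma gives uniqueness, and continuous dependence follows.

For the second bound, apply Duhamel's formula on a time interval of length at most one. It suffices to bound $\int|G_x(\tau,x-\gamma(t-\tau))|\,d\tau$ for each path. Put $x_0=x-\gamma(t)$. For $\tau\le V^{-2}$ the integrand is at most
$$C\tau^{-3/2}(|x_0|+V\tau)e^{-x_0^2/8\tau},$$
whose integral over $(0,V^{-2})$ is bounded. For $\tau\ge V^{-2}$ it is at most $C/\tau$. ∎

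In particular, $\theta_x(t,\cdot)$ has one-sided limits, and its jump at $x$ is $\theta(t,x)m_t(\{x\})\ge0$.

**Lemma 3.2.** *For such a $\theta$, optimal paths exist from every point. They satisfy $\theta(t,\gamma(t))\,m_t(\{\gamma(t)\})=0$ for almost every $t$, and*
$$L'(\dot\gamma(t))=\int_t^\infty e^{-\lambda(\tau-t)}\theta_x(\tau,\gamma(\tau))\,d\tau.\tag{3.2}$$
*The maximum and the minimum of two optimal paths are optimal.*

*Proof.* Existence follows from the direct method. Varying $\dot\gamma$ on sets where it is bounded shows that $|L'(\dot\gamma(t))|\le\int_t^\infty e^{-\lambda(\tau-t)}\|\theta_x(\tau)\|_\infty d\tau$. Hence $\gamma$ is Lipschitz.

For Lipschitz $\varphi\ge0$ with $\varphi(0)=0$, the variations $\pm\varphi$ give
$$\int e^{-\lambda t}\theta_x(t,\gamma^+)\varphi\le\int e^{-\lambda t}L'(\dot\gamma)\dot\varphi\le\int e^{-\lambda t}\theta_x(t,\gamma^-)\varphi .$$
The jumps are non-negative, so equality holds throughout. This proves the claim on atoms and (3.2). The last claim follows from
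$$J(\gamma\vee\tilde\gamma)+J(\gamma\wedge\tilde\gamma)=J(\gamma)+J(\tilde\gamma).\tag{3.3}$$
∎

*Proof of Proposition 1.2.* By (3.1), (3.2) and the growth of $L'$, there is $V_0$ such that optimal paths are $V/2$-Lipschitz whenever $V\ge V_0$. Thus every equilibrium of mass at most $\bar\mu$ has speeds bounded by $V_0$.

The measures on $V_0$-Lipschitz paths with initial marginal $m_0$ form a compact convex set. To each of them, associate the elements of this set that are carried by its optimal paths. These sets are convex, and non-empty by measurable selection. Limits of optimal paths are optimal, by Lemma 3.1 and lower semicontinuity of the cost, so the graph is closed. The Kakutani–Fan–Glicksberg theorem applies. ∎

The same arguments give a *compactness property*. Equilibria with convergent data converge to an equilibrium, up to a subsequence. Their optimal paths with bounded starting points converge to optimal paths, up to a subsequence, and by (3.2) this convergence holds in $C^1_{\rm loc}$.

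**Labelling the fishermen.** Let an equilibrium and a profile have the same mass. For $0<a<\ell$, set
$$X(t,a)=\min\Big\{x:\ m_t((-\infty,x])\ge\int_0^aM\Big\}.$$
Then $m_t$ is the image of $M\,da$ under $X(t,\cdot)$.

*Each path $X(\cdot,a)$ is optimal.* To see this, fix times $t_1,\dots,t_n$ and $\varepsilon>0$. Comparing masses gives optimal paths with $\gamma_{ij}(t_i)\le X(t_i,a)$ and $\gamma_{ij}(t_j)>X(t_j,a)-\varepsilon$. The optimal path $\min_i\max_j\gamma_{ij}$ is within $\varepsilon$ of $X(\cdot,a)$ at all these times, and we pass to the limit.

## 4. Linearisation around a wave

From now on we read $\theta$, $m_t$ and $X$ in the frame $s=x-ct$. In this section $(c,\Theta,M)$ is any profile with $p=\lambda L'(c)$, and the equilibrium has mass $\mu(c)$. Set
$$\xi=X-a,\qquad\zeta=\xi_t,\qquad\phi=K*(M-m_t),\qquad y=\theta e^{-\phi}-\Theta,\qquad Z=(y,\xi,\zeta).$$
The factor $e^{-\phi}$ removes the singular part of $\theta_s$.

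Let $\Phi\xi=K'*(M\xi)$, so that $(\Phi\xi)'=K*(M\xi)-M\xi$. On $\mathcal X=L^\infty(\mathbb R)\times L^\infty(I)^2$, with domain $\{y\in W^{2,\infty}\}$, define
$$\mathcal AZ=\begin{pmatrix}\mathcal Ly+(2\Theta'+c\Theta)(\Phi\xi)'+(1+\Theta g'(\Theta))\Theta\Phi\xi-\Theta\Phi\zeta\\ \zeta\\ \lambda\zeta-\kappa^{-1}(y+\Theta\Phi\xi)'|_I\end{pmatrix}.$$
In terms of $u=y+\Theta\Phi\xi$, the equation $Z_t=\mathcal AZ$ reads
$$u_t=\mathcal Lu+\Theta(M\xi)_s,\qquad\kappa(\lambda\xi_t-\xi_{tt})=u_s\ \text{ in }I.\tag{4.1}$$
The eigenvalues of $\mathcal A$ are therefore those of (2.1). We use the norm $\|Z\|=\|u\|_\infty+\|\xi\|_\infty+\|\zeta\|_\infty$. We write $Z_0$ for the element with $(u,\xi,\zeta)=(\Theta',-1,0)$.

The operator $\mathcal A$ is a first-order perturbation of $\operatorname{diag}(\partial_s^2,0,0)$, so it is sectorial. We use the standard exponential estimates for an analytic semigroup on the spectral subspaces lying on either side of a vertical line. They do not require a dense domain [10, Chapter 2].

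**Lemma 4.1.** *For each $T$ there is $C$ such that, if $\delta=\|Z(0)\|$ is small, then*
$$\|Z(t)-e^{t\mathcal A}Z(0)\|\le C\delta^{3/2}\qquad(0\le t\le T).$$
*The constants are locally uniform along the branch. After identifying the intervals $I$ by dilation, $e^{t\mathcal A}$ is continuous in $c$ in operator norm.*

*Proof.* Write $\varrho=\|\xi\|_\infty+\|\zeta\|_\infty$, and suppose for now that $\varrho$ is small.

*First step: the fleet.* Let
$$Q(s)=\int_I(1_{a\le s}-1_{X(a)\le s})M\,da,$$
so that $|Q|\le C\varrho$, $\phi=K'*Q$ and $\phi_s=K*Q-Q$. We have $Q-M\xi=S_s$, where
$$S(s)=\int_I\big[(s-a)_+-(s-X(a))_+-\xi(a)1_{a\le s}\big]M\,da .$$
The bracket is $O(\varrho)$ and vanishes for $|s-a|>\varrho$, so $S=O(\varrho^2)$. Also $\phi_t=\int K'(s-X)\zeta M\,da$, and $K'$ is Lipschitz apart from one jump. Hence, uniformly in $s$,
$$\phi=\Phi\xi+O(\varrho^2),\qquad\phi_t=\Phi\zeta+O(\varrho^2),\qquad\phi_s=(\Phi\xi)'-S_s+O(\varrho^2).$$

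*Second step: the fish.* The function $\vartheta=\Theta+y$ solves
$$\vartheta_t=\vartheta_{ss}+(c+2\phi_s)\vartheta_s+(\phi+c\phi_s+\phi_s^2-\phi_t-M)\vartheta+e^{-\phi}f(e^\phi\vartheta).$$
Expanding gives
$$y_t=(\mathcal AZ)_1-(2\Theta'+c\Theta)S_s+O(y^2+\varrho^2+\varrho|y_s|).\tag{4.2}$$

*Third step: the gradient seen by a fisherman.* Fix $a$. By Lemma 3.2, for almost every $t$ the point $X=X(t,a)$ is not an atom, so $Q(X)=\int_a^XM$. Integrating (1.2) from $a$ to $X$ gives
$$\Theta'(X)-\Theta(X)Q(X)=p-\int_a^X\big(f(\Theta)+c\Theta'\big)+O(\varrho^2)=p-(\Theta M\xi)(a)+O(\varrho^2).$$
The jumps of $M$ have cancelled, so this holds even when $X\notin I$. Since $\theta_s=e^\phi(\vartheta_s+\vartheta\phi_s)$,
$$\theta_s(t,X)-p=(y+\Theta\Phi\xi)_s(a)+\big[y_s(X)-y_s(a)\big]+O\big(\varrho^2+\varrho\|y\|_{C^1}\big).\tag{4.3}$$
Differentiating (3.2) now yields
$$\zeta_t=(\mathcal AZ)_3+O\big(\varrho^2+\varrho^{1/2}\|y\|_{C^{3/2}}\big).\tag{4.4}$$

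*Fourth step: Duhamel's formula.* By (4.2) and (4.3), both $y_t-y_{ss}$ and $\zeta_t$ are $O(\|y\|_{C^1}+\varrho)$. The singular Gronwall lemma and a continuity argument show that $\varrho$ stays small on $[0,T]$, and that
$$\|Z(t)\|+t^{1/2}\|y(t)\|_{C^1}+t^{3/4}\|y(t)\|_{C^{3/2}}\le C\delta .$$
The $O$-terms in (4.2) and (4.4) are thus $O(\delta^{3/2}t^{-3/4})$. For a fixed $w\in W^{1,\infty}$ and $\tau\le T$,
$$\|G(\tau)*(wS_s)\|_{C^1}\le C\min\big(\tau^{-1/2}\|S_s\|_\infty,\tau^{-1}\|S\|_\infty\big)\le C\tau^{-3/4}\big(\|S\|_\infty\|S_s\|_\infty\big)^{1/2}.$$
The right-hand side is $O(\delta^{3/2}\tau^{-3/4})$. Gronwall's lemma, applied to $Z-e^{t\mathcal A}Z(0)$ in $C^1\times L^\infty\times L^\infty$, gives the estimate.

Finally, take a solution of the linear system at speed $c'$ with initial norm one, and relabel it on $I$. It solves the system at speed $c$ with sources of two kinds. Those of the first kind are $o(1)t^{-3/4}$ as $c'\to c$. Those of the second kind occur in the first equation and have the form $wS_s$, with $S_s=O(1)$ and $S=o(1)$. The same argument gives the continuity in $c$. ∎

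**Lemma 4.2.** *In a strip slightly wider than $\Sigma$, the spectrum of $\mathcal A$ consists of finitely many eigenvalues of finite multiplicity. If $\mu'(c)\neq0$, then $0$ is algebraically simple. Moreover,*
$$\mu'(c)=A+\frac{\lambda\kappa}p\int_I\omega,\qquad\omega=\frac{p^2-\Theta f(\Theta)}{\Theta^2},\tag{4.5}$$
*where*
$$A=\frac1{p\theta_-}\int_{-\infty}^0\Theta'^2e^{cs}+\log\frac{\theta_+}{\theta_-}+\frac1{p\theta_+}\int_\ell^\infty\Theta'^2e^{c(s-\ell)}>0 .$$

*Proof.* Replace the potential of $\mathcal L$ by its minimum with a small negative constant, and replace $(\mathcal AZ)_3$ by $\lambda\zeta+\Theta M\xi/\kappa$. Both changes are relatively compact, and the new operator is block triangular. Its first block has spectrum in a half-plane $\operatorname{Re}z\le-\nu_0<0$. The spectrum of its second block consists of the roots of $\kappa z(z-\lambda)=(\Theta M)(a)$, $a\in I$, which stay away from $\Sigma$. Sectoriality and the analytic Fredholm theorem give the first claim.

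Let $\Psi$ be the continuous function equal to $1/\Theta$ on $I$ and to a multiple of $\Theta'e^{cs}$ on each side of $I$. Then $A=\int\Theta'\Psi$. On $I$ we have $p(f'(\Theta)-M)=\Theta M'$, and so $\mathcal L^*\Psi=-\omega'/p$ there. The jumps of $\Psi'$ at $0$ and $\ell$ are $-\omega(0)/p$ and $\omega(\ell)/p$. Thus $\mathcal L^*\Psi=-(\omega1_I)'/p$, that is,
$$\langle\mathcal Lw,\Psi\rangle=\frac1p\int_I\omega w'\qquad(w\in W^{1,\infty}).$$
Differentiating (1.2) along the branch gives $\mathcal L\partial_c\Theta+\Theta'=\Theta\,\partial_cM$. Here $\partial_cM$ is a measure on $I$ of mass $\mu'(c)$, and $\partial_c\Theta'=\lambda\kappa$ in $I$. Pairing with $\Psi$ proves (4.5).

At $z=0$, a solution $u$ of (2.1) is constant on $I$ and proportional to $\Theta'$ on each side. Hence $\ker\mathcal A$ is spanned by $Z_0$. If $\mathcal AZ=Z_0$, then $\mathcal Lu+\Theta(M\xi)'=\Theta'$ and $u'=-\lambda\kappa$ in $I$. Pairing with $\Psi$ gives $\mu'(c)=0$. ∎

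## 5. Relative entropy and rigidity

The operator $\mathcal A$ always has spectrum in $\{\operatorname{Re}z>\lambda\}$, which reflects the backward part of the game. We must show that no equilibrium leaves the wave along these modes.

Call a wave *rigid* if $\theta\equiv\Theta$ for every equilibrium of mass $\mu(c)$ that satisfies one of the following conditions:

- **(A)** its datum is $(\Theta,M)$;
- **(B)** it is defined for all $t\in\mathbb R$, is an equilibrium on each half-line $[t_0,\infty)$, and satisfies $\|Z(t)\|=O(e^{\sigma t})$ as $t\to-\infty$ for some $\sigma>\lambda$.

**Lemma 5.1.** *If $\lambda>\lambda_*$, every wave is rigid.*

*Proof.* Put $w=\theta-\Theta$, $\psi=\log(\theta/\Theta)$ and $H(t)=\int e(\Theta,\theta)\,ds$.

*First step: integrability.* Consider case (B), with $R$ large and $t$ very negative. On $\{|s|>R\}$, $w$ solves a linear equation whose potential is close to $f'(0)$ or $f'(1)$. Positive constants are supersolutions. So are $e^{\sigma t}\Theta$ on the left and $e^{\sigma t-cs}$ on the right. Comparing from an initial time that tends to $-\infty$ gives
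$$|w|\le Ce^{\sigma t}\min(\Theta,e^{-cs}),\qquad H(t)=O(e^{2\sigma t}).$$

In both cases, $\psi$ then stays bounded on bounded time intervals, because $\theta e^{-\phi}/\Theta$ solves a linear parabolic equation with bounded coefficients. The bound $w=O(e^{-cs})$ also persists, by comparison to the right of the fleet. Together with parabolic gradient estimates, this justifies the integrations by parts below.

*Second step: the entropy.* We have
$$\psi_t=\psi_{ss}+\psi_s^2+(2\Theta'/\Theta+c)\psi_s+g(\theta)-g(\Theta)-(m_t-M).$$
Multiply by $w=\Theta(e^\psi-1)$ and integrate. The terms containing $s$-derivatives of $\psi$ contribute
$$-\int\Theta\psi_s^2+\int(\Theta'+c\Theta)(e^\psi-1-\psi)_s.$$
Using (1.2) and then (2.2), we obtain
$$H'+\int w\,d(m_t-M)=-\int\Theta\psi_s^2+\int(g(\Theta)-M)e(\Theta,\theta)+\int(g(\theta)-g(\Theta))w\le\lambda_*H.\tag{5.1}$$

*Third step: optimality.* Take $t_0=0$ in case (A), and $t_0$ very negative in case (B). On $[t_0,\infty)$, compare $X(\cdot,a)$ with the constant path $a+\xi(t_0,a)$ for the reward $\theta$. Compare the constant path $a$ with $X(\cdot,a)-\xi(t_0,a)$ for the reward $\Theta$. The costs cancel when the two inequalities are added. Since $\theta$ and $\Theta$ are Lipschitz in $s$, integration against $M\,da$ gives
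$$\int_{t_0}^\infty e^{-\lambda t}\int w\,d(m_t-M)\,dt\ge-Ce^{-\lambda t_0}\|\xi(t_0)\|_\infty .$$
Combined with (5.1), this yields
$$(\lambda-\lambda_*)\int_{t_0}^\infty e^{-\lambda t}H\,dt\le e^{-\lambda t_0}\big(H(t_0)+C\|\xi(t_0)\|_\infty\big).$$
The right-hand side is zero in case (A). In case (B) it tends to zero as $t_0\to-\infty$. ∎

We also need the quadratic version of (5.1). Letting $b\to a$ in (2.2) gives $g(a)+2ag'(a)\le\lambda_*$. If $|u|+|u'|\le C\min(\Theta,e^{-cs})$, the same computation therefore gives
$$\operatorname{Re}\big\langle\mathcal Lu+\Theta(M\xi)',\bar u/\Theta\big\rangle\le\frac{\lambda_*}2\int\frac{|u|^2}\Theta-\operatorname{Re}\int_IM\xi\bar u'.\tag{5.2}$$
Bounded solutions of the first equation in (2.1) have this decay when $\operatorname{Re}z\ge0$.

**Lemma 5.2.** *Let $\lambda>\lambda_*$. There is no eigenvalue with $\lambda_*/2<\operatorname{Re}z\le\lambda$. The spectral projection $P_+$ associated with $\{\operatorname{Re}z>\lambda\}$ satisfies*
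$$\|\zeta\|_\infty\le C\|P_+(0,0,\zeta)\|\qquad\text{for all }\zeta\in L^\infty(I).$$

*Proof.* The first claim follows from (5.2), since $\operatorname{Re}(z(\lambda-z))\ge0$ on $\Sigma$.

Suppose the second fails. There are then real solutions $Z_n$ of (4.1) with $u_n(0)=\xi_n(0)=0$, $\|\zeta_n(0)\|_\infty=1$ and $P_+Z_n(0)\to0$. Fix $\beta\in(\lambda_*/2,\lambda/2)$. For each $T$,
$$\limsup_n\|Z_n(T)\|\le Ce^{\beta T},\tag{5.3}$$
with $C$ independent of $T$.

By (5.2), $\int_0^Te^{-\lambda t}\int M\xi_n\partial_su_n\le0$. By (4.1), this means
$$\int_0^Te^{-\lambda t}\int_IM\zeta_n^2\le e^{-\lambda T}\int_IM\xi_n(T)\zeta_n(T).$$
Let $n\to\infty$ and then $T\to\infty$. We find that $\zeta_n$ and $\xi_n$ tend to zero in $L^2$ on bounded time intervals. Being bounded, they do so in every $L^r$ with $r<\infty$.

Parabolic regularity gives $y_n\to0$ in $C^1$, locally uniformly in time. Hence
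$$\partial_t\zeta_n=\lambda\zeta_n+\kappa^{-1}\Theta M\xi_n+o(1)$$
uniformly on $[0,T]\times I$. Since $\xi_n(0)=0$ and $M\ge0$, we get $\liminf\|\zeta_n(T)\|_\infty\ge e^{\lambda T}$. This contradicts (5.3) for large $T$. ∎

## 6. Proof of Theorem 2.1

For an equilibrium with the mass of the profile, define
$$d(t)=\min_h\big(\|\theta(t)-\Theta(\cdot-h)\|_\infty+\|\xi(t)-h\|_\infty+\|\zeta(t)\|_\infty\big).$$
Let $|\cdot|_*$ be the norm of $\mathcal X/\mathbb RZ_0$. We have $\theta-\Theta=y+\Theta\Phi\xi+O(\|Z\|^2)$ and $\Theta\in W^{2,\infty}$, so $d=|Z|_*+O(\|Z\|^2)$.

Suppose that $d(t)$ is small, and translate the frame so that $h=0$ is optimal at time $t$. For bounded $\tau\ge0$, Lemma 4.1 gives
$$d(t+\tau)=|e^{\tau\mathcal A}Z(t)|_*+O(d(t)^{3/2}).\tag{6.1}$$
Both $d(t+\tau)$ and the optimal shift at time $t+\tau$ are $O(d(t))$.

**Lemma 6.1.** *Let $\alpha<\beta$. Suppose that $\mathcal A$ has no spectrum in $\{\alpha\le\operatorname{Re}z\le\beta\}$, except possibly for an algebraically simple eigenvalue $0$. There are $T,\delta_0>0$ such that $d(t)\le\delta_0$ implies*
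$$d(t+T)\le\max\big(e^{\alpha T}d(t),\ e^{-\beta T}d(t+2T)\big).$$
*The same $T$ and $\delta_0$ work for nearby profiles on the branch.*

*Proof.* Split the quotient space into its spectral subspaces to the left and to the right of the strip. For large $T$, this gives
$$|e^{T\mathcal A}Z|_*\le\tfrac14e^{\alpha T}|Z|_*+\tfrac14e^{-\beta T}|e^{2T\mathcal A}Z|_*.$$
With $T$ fixed, the errors in (6.1) are an arbitrarily small multiple of $d(t)$. By Lemma 4.1, so are the errors caused by a small change of $c$. ∎

Write $d_k=d(kT)$. Iterating the lemma gives the following alternative.

**(∗)** *If $d_k\le\delta_0$ and $d_{k+1}>e^{\alpha T}d_k$, then from index $k+1$ on, the sequence grows by a factor at least $e^{\beta T}$ per step as long as it stays below $\delta_0$.*

### 6.1 Stability

By Lemma 5.1, item 1 of Theorem 2.1 follows from the next statement.

**Proposition 6.2.** *For any $\lambda>0$, a wave that is strict, rigid and spectrally stable is stable.*

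*Proof.* By Lemma 4.2, we may apply Lemma 6.1 with $\alpha=-\nu<0$ and $\beta=\sigma>\lambda$. Take any sequence of equilibria whose data tend to $(\Theta,M)$. Since $\mu'(c)\neq0$, their masses are $\mu(c_n)$ with $c_n\to c$. Define $d^n$ using the profile of speed $c_n$.

*First step: $d^n_0\to0$.* Only the initial velocities need attention. By compactness and rigidity (A), any limit of the fish densities is $\Theta$. For any labels $a_n$, a limit of the paths $X_n(\cdot,a_n)$ is therefore optimal for $\Theta$ and starts in $I$. By strictness it is constant. The convergence holds in $C^1_{\rm loc}$, so $\|\zeta_n(0)\|_\infty\to0$.

*Second step: for large $n$, $d^n_{k+1}\le e^{-\nu T}d^n_k$ for all $k$.* Suppose not, and let $k_n$ be the first index at which this fails. Then $d^n_{k_n}\le d^n_0\to0$. By (∗), there is a first $j_n>k_n$ with $d^n_{j_n}>\delta_0$, and
$$d^n_j\le Ce^{-\sigma(j_n-j)T}\qquad(k_n<j\le j_n).$$
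Each step multiplies $d^n$ by at most a constant, so $j_n-k_n\to\infty$.

Move the origin of time to $j_nT$, and use the frame that is optimal at index $k_n+1$. The successive changes of shift form a geometric series. Hence
$$\|Z_n(t)\|\le Ce^{\sigma t}\quad\text{on }[-\tau_n,0],\qquad\tau_n\to\infty,\qquad d^n(0)>\delta_0.$$
A subsequence converges to an equilibrium of type (B). By rigidity, $\theta_n\to\Theta$ locally uniformly.

At $t=0$ this convergence is uniform. Indeed, any limit of translates along $s_n\to\pm\infty$ solves the equation without fishermen, and tends uniformly to $1$ or to $0$ as $t\to-\infty$. These states are stable, so the limit is constant by comparison.

Next, any limit $\gamma$ of paths $X_n(\cdot,a_n)$ is optimal for $\Theta$ on each half-line, and tends to a point of $I$ as $t\to-\infty$. Strictness gives $|\gamma(t)-\gamma(t_0)|\le\operatorname{dist}(\gamma(t_0),I)$ for very negative $t_0$ and all $t\ge t_0$. Hence $\gamma$ is constant. It follows that $\xi_n(0)$ and $\zeta_n(0)$ tend to zero uniformly. Thus $d^n(0)\to0$, a contradiction.

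*Third step: conclusion.* We have $d^n(t)\le Ce^{-\nu t}d_0^n$. The change of optimal shift at step $k$ is $O(d^n_k)$, so the shifts converge at the same rate to some $h_n$, and $h_n\to0$. Since the sequence of equilibria was arbitrary, the wave is stable. ∎

### 6.2 Instability

Let $Z_1\neq0$ be the real or imaginary part of an eigenvector with $0<\operatorname{Re}z\le\lambda$, and denote its components by $(u_1,\xi_1,\zeta_1)$. Let $P$ be the spectral projection associated with $\{\operatorname{Re}z>0\}$. Then
$$PZ_1=Z_1,\qquad P_+Z_1=0,\qquad P_+P=P_+.$$
The function $u_1$ vanishes at infinity, and $\xi_1\in C^1(I)$ by (7.1) below.

For small $\delta$, let $\theta_0$ be $\Theta+\delta u_1$ truncated to $[0,1]$. The truncation changes it by $o(\delta)$. Let $m_0$ be the image of $M\,da$ under the increasing map $a+\delta\xi_1(a)$.

Suppose the wave is not unstable. There are then $\delta_n\to0$ and equilibria from these data whose distance to the translates of the wave tends to zero, uniformly in $t$.

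Use at each time the frame of a nearest translate. Interpolation with (3.1) shows that $\|y_n(t)\|_{C^1}\to0$, uniformly away from $t=0$. Also $\|\partial_s\phi_n\|_\infty\to0$. The gradient seen by each fisherman therefore tends to $p$. By (3.1) and (3.2), $\sup_t\|\zeta_n(t)\|_\infty\to0$. Hence $\sup_td^n(t)\to0$, and in the original frame
$$Z_n(0)=\delta_nZ_1+(0,0,\tilde\zeta_n)+o(\delta_n),\qquad\|\tilde\zeta_n\|_\infty\to0.\tag{6.2}$$

Choose $0<\alpha<\beta$ so that there is no spectrum in $\{0<\operatorname{Re}z\le\beta\}$. By (∗), $d_k^n\le e^{\alpha kT}d_0^n$ for all $k$ and large $n$. For each fixed $k$, Lemma 4.1 then gives
$$\|PZ_n(0)\|\le Ce^{-\beta kT}|e^{kT\mathcal A}Z_n(0)|_*\le\big(Ce^{(\alpha-\beta)kT}+o(1)\big)\|Z_n(0)\|,$$
with $C$ independent of $k$. Thus $PZ_n(0)=o(\delta_n+\|\tilde\zeta_n\|_\infty)$.

Applying $P_+$ to (6.2) and using Lemma 5.2 gives $\tilde\zeta_n=o(\delta_n)$. Applying $P$ then gives $Z_1=0$, a contradiction. This proves item 2. ∎

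## 7. The Evans function (proof of Theorems 2.2 and 2.3)

### 7.1 Reduction to the support of the fleet

On $I$, set
$$r=\frac\Theta p,\qquad v=\frac up,\qquad Y=\frac{v'}r+M(v+\xi),\qquad\chi=\frac{\kappa z(\lambda-z)}p,\qquad b=\frac\chi{M+\chi/r}.$$
Note that $r'=1$, $f'(\Theta)-M=rM'$ and $\omega+M=r^{-2}+c/r$. For $z\in\Sigma$ we have $\operatorname{Re}\chi\ge0$, and (2.1) becomes, on $I$,
$$v'=b(Y-Mv),\qquad Y'=\frac{zv}r-\omega v',\qquad\xi=\frac{Y-Mv}{M+\chi/r}.\tag{7.1}$$

Let $u_\pm$ be the solutions of $\mathcal Lu=zu$ outside $I$ that decay at $\pm\infty$, and let $v_\pm=u_\pm/\Theta'$. At the edges, $u$ and $u'+\Theta M\xi$ must be continuous. This gives
$$Y(0)=a_-v(0),\quad Y(\ell)=-a_+v(\ell),\qquad a_-=\frac{v_-'}{rv_-}(0),\quad a_+=-\frac{v_+'}{rv_+}(\ell).\tag{7.2}$$

Suppose the wave is monotone. Then $(\rho v_\pm')'=z\rho v_\pm$ with $\rho=\Theta'^2e^{cs}$. Multiplying by $\bar v_\pm$ shows that $v_\pm$ does not vanish at the edge, and that $a_\pm$ is a positive multiple of $\int\rho(|v_\pm'|^2+z|v_\pm|^2)$. Hence
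$$0\le\arg a_\pm\le\arg z\qquad(z\in\Sigma\setminus\{0\},\ \operatorname{Im}z\ge0).\tag{7.3}$$
Integrating the same equation gives $a_\pm=O(z)$ and $a_-+a_++z\int_I1/r=Az+O(z^2)$ near $z=0$.

Solve (7.1) with $(v,Y)(0)=(1,a_-)$, and define
$$D(z)=Y(\ell)+a_+v(\ell).$$
The zeros of $D$ in $\Sigma$ are exactly the eigenvalues. Near $z=0$ we have $v'=-\chi+O(z^2)$, while at $z=\lambda$ we have $b=0$. With (4.5), this gives
$$D(0)=0,\qquad D'(0)=\mu'(c),\qquad D(\lambda)=a_-+a_++\lambda\int_I\frac1r>0.\tag{7.4}$$

### 7.2 Proof of Theorem 2.2

By Theorem 2.1, it suffices to find an eigenvalue in $(0,\lambda)$.

**Item 1.** The decaying solution $\Theta'$ of $\mathcal Lu=0$ vanishes somewhere in $(-\infty,0)$. By Sturm's theory, the largest Dirichlet eigenvalue $z_1$ of $\mathcal L$ on this half-line is positive. On $(z_1,\infty)$, the function $a_-$ is continuous, tends to $-\infty$ at $z_1$, and tends to $+\infty$ at infinity. We still have $a_+\ge0$.

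Define $D$ on $(z_1,\infty)$ as above, but with $\chi$ replaced by its positive part. Consider the property "$v>0$ on $I$ and $D(z)>0$". It holds for large $z$, where $b=0$. It fails near $z_1$: if $z_1\ge\lambda$ then $D\to-\infty$, and if $z_1<\lambda$ then $v$ changes sign.

Let $z_*>z_1$ be the largest value at which it fails. Then $v\ge0$ and $D(z_*)\ge0$. If $v$ vanished, then $b>0$ and the zero would be simple. It would therefore lie at $\ell$, with $D(z_*)=Y(\ell)<0$, which is impossible. Hence $D(z_*)=0$.

Since $\chi\ge0$, (5.2) forces $z_*\le\lambda_*/2$. Thus $\chi$ was not modified at $z_*$, which is a true eigenvalue.

From now on we may assume that the wave is monotone.

**Item 2.** By (7.4), $D$ has a zero in $(0,\lambda)$.

**Item 3.** Put $\Gamma=L'(c)/L''(c)$. Formula (4.5) reads
$$p\Gamma\mu'(c)=\Gamma pA+p^2\Big(\frac1{\theta_-}-\frac1{\theta_+}\Big)-\int_{\theta_-}^{\theta_+}g.\tag{7.5}$$
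Outside $I$, the energy $\frac12\Theta'^2+F(\Theta)$ has derivative $-c\Theta'^2$. Hence $\Theta'^2\le-2F(\eta)$ on $(-\infty,0]$, and
$$c\int_{-\infty}^0\Theta'^2=-F(\theta_-)-\frac{p^2}2,\qquad F(1)-F(\theta_+)\le\frac{p^2}2.\tag{7.6}$$
Since $\Theta''(0^-)<0$, the maximum of $\Theta'$ on $(-\infty,0]$ is attained at an interior point. At that point $c\Theta'=-f(\Theta)$ and $f'(\Theta)\ge0$. Therefore $cp\le\max(-f)$, and $\theta_-$ exceeds the first zero of $f'$. Finally, if $\theta_+\ge\eta$, then $\Theta'\le pe^{-c(s-\ell)}$ for $s\ge\ell$.

Now let $c\to0$, so that $p\to0$. By the above, $\theta_+\to1$, the value $\theta_-$ tends to the zero $\bar\eta$ of $F$ in $(\eta,1)$, and $pA$ stays bounded. The right-hand side of (7.5) tends to $-\int_{\bar\eta}^1g<0$, and item 2 applies.

**Item 4.** Here $\Gamma\le c$, and $-f(u)\le u(\eta-u)$ on $[0,\eta]$. The bounds just obtained give
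$$cp\le\frac{\eta^2}4,\qquad\theta_-\ge\frac\eta3,\qquad\frac{p^2}2\le-F(\eta)\le\frac{\eta^3}6,\qquad-\frac{2F(\theta_-)}{\theta_-}\le\frac{3\eta^2}8 .$$
By (7.6), $\theta_+>1/2$, and so $\int_{\theta_+}^1g\le\eta^3/3$. Also $\int_\eta^1g=(1-\eta)^3/6$ and $|\int_\eta^{\theta_-}g|\le\eta^2/2$. When $\theta_->\eta$, the last bound follows from $F(\theta_-)\le0$.

By (7.6) and the decay of $\Theta'$,
$$cpA\le\frac{-F(\theta_-)-p^2/2}{\theta_-}+cp\log\frac{\theta_+}{\theta_-}+\frac{p^2}{\theta_+}.$$
Inserting these bounds in (7.5), and using $p^2/2\le-F(\theta_-)$, we get
$$p\Gamma\mu'(c)\le\frac{7\eta^2}8+\frac{\eta^2}4\log\frac3\eta+\frac{\eta^3}3-\frac{(1-\eta)^3}6<0.065-0.085<0 .$$
Item 2 applies. ∎

### 7.3 Proof of Theorem 2.3

We show that, *for every $\lambda>0$*, each of (a) and (b) implies spectral stability with $\mu'(c)>0$. Theorem 2.1 then concludes.

In both cases $\mu'(c)>0$ by (4.5). Suppose that $z\in\Sigma\setminus\{0\}$ is an eigenvalue. We may assume $\operatorname{Im}z\ge0$, and $z\neq\lambda$ by (7.4). Multiply the second equation in (7.1) by $\bar v$ and use (7.2). This gives
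$$z\int_I\frac{|v|^2}r+a_-|v(0)|^2+a_+|v(\ell)|^2+\int_I\Big(\frac1r+\frac M\chi\Big)|v'|^2=\int_I\big(\omega v'\bar v-Mv\bar v'\big).\tag{7.7}$$
Every term on the left has non-negative real part.

**Case (a).** Here $\omega\ge0$. The function $j=r(\omega+M)=1/r+c$ satisfies $\int_Ij\le1$.

*First step: the argument of $v$ varies by less than $0.8$.* Set
$$k=\frac{r(\omega-M)}2,\qquad\tilde v=v\,e^{-\int_0^sk},\qquad w=\frac1re^{2\int_0^sk},$$
so that $|k|\le j/2$. The real part of (7.7) gives $\int|v'-kv|^2/r\le\int k^2|v|^2/r$. Hence $\int w|\tilde v'|^2\le\frac14\|\tilde v\|_\infty^2\int wj^2$. In the variable $\tau=\int_0^sj$, the Cauchy–Schwarz inequality yields
$$\Big(\int_I|\tilde v'|\,ds\Big)^2\le\frac14\|\tilde v\|_\infty^2\int wj\,d\tau\int\frac{d\tau}{wj}.$$
Now $|\partial_\tau\log(wj)|\le3$, because $2|k|\le j$, $1/r\le j$ and $|j'|\le j^2$. After symmetrisation, the product of the two integrals is at most
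$$\iint_{[0,1]^2}\cosh(3\tau-3\tau')\,d\tau\,d\tau'=\Big(\frac23\sinh\frac32\Big)^2.$$
Thus $\int|\tilde v'|\le0.71\|\tilde v\|_\infty$.

Normalise $\tilde v$ to equal $1$ at a point of maximal modulus. Along a curve of length $l<1$ starting at $1$, the argument has total variation at most $\arcsin l$. Indeed, making the argument monotone preserves the length, so the resulting curve stays in the disc of radius $l$ about $1$. Apply this on both sides of the chosen point. Since $\arcsin$ is superadditive, $v$ never vanishes and its argument varies by at most $\arcsin0.71<0.8$.

*Second step: a sector argument.* Let $E=\exp\int_0^sb\omega$. By (7.1), $(EY)'=(z/r+b\omega M)Ev$, so
$$a_-(Ev)(0)+a_+(Ev)(\ell)+\int_I\Big(\frac zr+b\omega M\Big)Ev=0.\tag{7.8}$$
Since $\operatorname{Re}(1/b)\ge1/r$, we have $|\operatorname{Im}b|\le r/2$. Hence $\arg E$ varies by at most $\frac12\int j\le\frac12$, and $\arg(Ev)$ varies by less than $1.3<\pi/2$.

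The argument of $b$ lies between $0$ and $\arg\chi=\arg z+\arg(\lambda-z)$. By (7.3), the arguments of $z$, $a_\pm$ and $b$ thus all lie in $[\arg z-\pi/2,\arg z]$. All the terms of (7.8) therefore lie in one sector of opening less than $\pi$, and $zEv/r\neq0$. This is a contradiction.

**Case (b).** The constants below are independent of $\kappa\le1$.

If $\operatorname{Im}z\ge\lambda$, then $|1/\chi|\le\sqrt2\operatorname{Re}(1/\chi)$. The real part of (7.7) gives $(1+|\chi|^{-1})\|v'\|_2\le C\|v\|_2$. The imaginary part then gives $\operatorname{Im}z\le C$.

So $z$ is bounded. Consequently $|b|\le C\kappa|z|$ and $v'=O(\kappa|z|)$, and
$$D(z)=a_-+a_++z\int_I\frac1r+O(\kappa|z|).$$
By (7.3), the sum of the first three terms has modulus at least $|z|\int_I1/r$. Thus $D(z)\neq0$ for small $\kappa$, a contradiction. ∎

## 8. Proof of Theorem 2.4

### 8.1 A criterion for strictness

The next lemma refines the comparison with an affine reward used in [6].

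**Lemma 8.1.** *Consider a monotone profile with $c>0$ and $p=\lambda L'(c)$. Suppose that, for some $s_1<0$, we have $\Theta'\ge p$ on $[s_1,0]$ and $\Theta'\le p$ elsewhere, and that*
$$cp<\lambda\int_{s_1}^0(\Theta'-p).$$
*Then the profile is a strict wave.*

*Proof.* Let $R(s)=\theta_-+ps-\Theta(s)$. For a path $\gamma$ starting at $a$ in the moving frame, an integration by parts gives
$$J(a)-J(\gamma)=\int_0^\infty e^{-\lambda t}\big[R(\gamma)-R(a)+L(c+\dot\gamma)-L(c)-L'(c)\dot\gamma\big]dt.\tag{8.1}$$
Here $J(a)$ is the payoff of the constant path. The sum of the terms involving $L$ is positive unless $\dot\gamma=0$.

Let $\gamma$ be optimal, with $a$ near $I$. By (3.2), $\dot\gamma\ge-c$. Put $\bar a=\max(a,0)$ and $\underline a=\min(a,\ell)$. By (3.3),
$$J(\gamma\vee\bar a)\ge J(\bar a),\qquad J(\gamma\wedge\underline a)\ge J(\underline a).$$
Since $R$ is non-decreasing on $[0,\infty)$, (8.1) gives $\gamma\le\bar a$.

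Now let $\tilde\gamma=\gamma\wedge\underline a$ and $\tilde R=R-R(\underline a)$. Then $\tilde R\ge0$ on $[s_1,\underline a]$ and $\tilde R(s_1)>cp/\lambda$. If $\tilde R(\tilde\gamma)\ge0$ at all times, (8.1) gives $\gamma\ge\underline a$, as required.

Otherwise, let $T_1=\inf\{t:\tilde R(\tilde\gamma(t))<0\}$, and let $T_0$ be the last earlier time at which $\tilde\gamma=s_1$. We claim that
$$\tilde R(\tilde\gamma(t))\ge\tilde R(s_1)-cp(t-T_0)\qquad(t\ge T_0).$$
This holds whenever $\tilde\gamma(t)\le s_1$, because $R'\le p$. In particular it holds on $[T_0,T_1]$. The right-hand side is therefore non-positive after $T_1$, which covers the times at which $\tilde\gamma>s_1$.

By (8.1), it follows that
$$J(\underline a)-J(\tilde\gamma)\ge\lambda^{-1}e^{-\lambda T_0}\big(\tilde R(s_1)-cp/\lambda\big)>0,$$
a contradiction. ∎

### 8.2 Construction of the waves

Choose $\theta_-\in(\eta,\bar\eta)$, where $F(\bar\eta)=0$. Define $p>0$ and $\theta_+\in(\theta_-,1)$ by
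$$p^2=-2F(\theta_-),\qquad F(\theta_+)=F(1)+F(\theta_-).$$
Conservation of energy shows that these values define a monotone profile with $c=0$.

For all small $c\ge0$, the slope along the unstable manifold of $(0,0)$ increases strictly until it exceeds $p$. It then stays above $p$ until $\Theta=\eta$. Both facts follow by continuity from $c=0$, together with linearisation near the origin. Beyond $\Theta=\eta$, the slope decreases strictly to zero. In $\{\Theta>\eta\}$ the stable manifold of $(1,0)$ has higher energy, and its slope also decreases strictly to zero.

Joining the two manifolds gives a monotone profile for every small $c$ and every slope $p'\in(0,p]$. These profiles have the sign pattern of Lemma 8.1, and $\int(\Theta'-p')_+$ is bounded below uniformly. They are therefore strict waves whenever $p'=\lambda L'(c)$ and $c/\lambda$ is small, whatever $L$ is.

**Case 1.** Fix $c$ small and take $L(\alpha)=p|\alpha|^q/(\lambda qc^{q-1})$. Then $\lambda L'(c)=p$, so the profile does not depend on $q$. Moreover $L''(c)=(q-1)p/(\lambda c)$. Theorem 2.3(b) applies for $q$ close to $1$.

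**Case 2.** Take $\theta_-=3/5$. As $\eta\to1/2$, we have $F(1)\to0$, $\theta_+\to\theta_-$, and
$$\frac{\theta_-f(\theta_-)}{p^2}\to\frac{2\theta_--1}{1-\theta_-}=\frac12 .$$
For fixed $\eta$ near $1/2$, both inequalities in (a) are thus strict at $c=0$, and they persist for small $c$. The solution $c$ of $\lambda L'(c)=p$ tends to zero as $\lambda\to\infty$, so Theorem 2.3(a) applies.

**Case 3.** Use the profiles of case 2, with $c=p/(\lambda\kappa)$. For large $\kappa$ they are strict waves, and they are spectrally stable by Section 7.3. By Proposition 6.2, it remains to prove rigidity.

At $c=0$, the operator $\mathcal L$ is self-adjoint and $\mathcal L\Theta'=\Theta M'$. For $u=\Theta'v$,
$$-\langle\mathcal Lu,u\rangle=\int_{\mathbb R\setminus I}\Theta'^2v'^2+p^2\int_I\big[M(v+rv')^2+(1-Mr^2)v'^2\big].$$
Since $Mr^2=\Theta f(\Theta)/p^2<1$, this form is positive definite. The essential spectrum is negative, so the whole spectrum is negative. The same is true on $L^\infty$, because eigenfunctions with $\operatorname{Re}z\ge0$ decay. By continuity of the semigroup in $c$, as in Lemma 4.1, there are $C,\beta>0$ such that
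$$\|e^{t\mathcal L}\|_{L^\infty\to C^1}\le Ct^{-1/2}e^{-\beta t}\qquad\text{for all small }c.$$

Take an equilibrium of type (A) or (B), and let $N(t)=\sup_{\tau\le t}\varrho(\tau)$. By (4.2),
$$y_t=\mathcal Ly+O(\varrho+\|y\|_{C^1}^2).$$
The function $y$ vanishes at $t=0$, or tends to zero as $t\to-\infty$. Duhamel's formula and a continuity argument give $\|y(t)\|_{C^1}\le CN(t)$, as long as $N(t)$ stays below a fixed small number. For such times, (4.3) gives
$$|\theta_s(t,X)-p|\le CN(t).$$
This also holds at the remaining times, since $\theta_s$ is bounded by Lemma 3.1. All the constants are uniform for large $\kappa$.

The quantity $N_*=\sup_te^{-\lambda t/2}N(t)$ is finite, because speeds are bounded and $\sigma>\lambda$ in case (B). By (3.2), $|\zeta(t)|\le\frac{2C}{\kappa\lambda}N_*e^{\lambda t/2}$. Integrating in time gives
$$N_*\le\frac{2C}{\kappa\lambda}\Big(1+\frac2\lambda\Big)N_*.$$
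For large $\kappa$, it follows that $N_*=0$ and $\theta\equiv\Theta$.

**The last assertions.** In each case, every equilibrium from a small open ball of data about $(\Theta,M)$ approaches a profile of positive speed. Hence $\theta(t)\to0$ locally uniformly. The same data satisfy the invasion condition of [5].

Finally, the whole branch $c'\in(0,c]$ consists of strict waves. As $c'\to0$, the limits found in Section 7.2 give
$$\mu(c')\ge\frac1{\lambda L'(c')}\int_{\theta_-(c')}^{\theta_+(c')}g\longrightarrow\infty.$$
Since $\mu'(c)>0$, there is $c'<c$ with $\mu(c')=\mu(c)$. ∎

## 9. Conclusion and open problems

The existence of a reversed wave does not by itself make extinction robust. Above the threshold $\lambda_*$, a wave is unstable whenever a larger fleet would make the front retreat more slowly. When a stable wave exists, extinction occurs on an open set of data, and no selection among equilibria avoids it.

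Three questions remain open.

1. For $\lambda\le\lambda_*$, the spectral results for monotone waves and Proposition 6.2 still hold. In that range we have proved rigidity only in case 3 of Theorem 2.4, and we have not proved nonlinear instability. Can patient fishermen sustain a second equilibrium starting from the datum of a spectrally stable wave?
2. Our convergence results are local. Does the slower wave of Theorem 2.4 lie on the boundary between extinction and invasion?
3. We have not treated periodic waves, nor the borderline cases in which $\mu'(c)=0$ or a non-zero eigenvalue is purely imaginary. The latter could produce pulsating extinction fronts.
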